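\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dr}{{\mathfrak{d}}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rba}{R_{\rm Bayes}}
\newcommand{\Rnm}{R_{\rm nor}}
\newcommand{\ip}[2]{\left\langle #1, #2\right\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sharp Admissibility of Regularized Estimators against\\ Competitors with More Data in the Gaussian Sequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

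\begin{document}
\maketitle

\begin{abstract}
A convex constrained and penalized least squares estimator of a normal mean cannot be improved everywhere by more than a universal factor. This was shown by \citet{Cha14} and by \citet{CGZ17}, with factors that are far from sharp. We strengthen their theorem by giving the competing estimator $t$ times as much data, and we determine the best factor exactly for every $t\ge70$. It equals $t$, which is the gain of the sample mean when there is no constraint and no penalty. It follows that, for any competitor using the same data, the risk of the regularized estimator is somewhere at most the competitor's variance plus $70$ times its squared bias, up to an arbitrarily small relative error. The coefficient one of the variance is optimal.
\end{abstract}

\section{Introduction}
In the Gaussian sequence model one observes $X\sim N(\theta,I_n)$ and wishes to estimate $\theta$ under squared Euclidean loss. Structural information is often expressed by a closed convex set $\Theta\subseteq\R^n$ that contains $\theta$ and by a convex penalty $f:\Theta\to\R$. This leads to the estimator
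\begin{equation}\label{est}
 \widehat\theta(X;\Theta,f):=\argmin_{\alpha\in\Theta}\Big(\frac12\|X-\alpha\|^2+f(\alpha)\Big),
\end{equation}
whose risk we denote by $R(\theta):=\E_\theta\|\widehat\theta(X;\Theta,f)-\theta\|^2$. Examples include isotonic regression, soft thresholding and total variation denoising. When $f\equiv0$ it is the least squares estimator (LSE) over $\Theta$.

Throughout the paper, $\Theta$ has more than one point and $f$ belongs to the class $\F(\Theta)$ of real-valued convex functions on $\Theta$ that are lower semicontinuous and bounded below.

The estimator \eqref{est} need not be admissible or minimax. \citet[Theorem 1.4]{Cha14} discovered that the LSE nevertheless has a weaker optimality property on every $\Theta$. Call \eqref{est} \emph{$C$-admissible} if for each estimator $\dr$ there is a $\theta\in\Theta$ with
\begin{equation}\label{cad}
 C\,R(\theta)\le\E_\theta\|\dr(X)-\theta\|^2 .
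\end{equation}
Chatterjee proved that the LSE is $C$-admissible for a universal $C>0$. The following theorem extends this to penalties and gives a value for $C$.

\begin{theorem}[\citealp{CGZ17}]\label{old}
For all $n$, $\Theta$ and $f\in\F(\Theta)$, the estimator $\widehat\theta(X;\Theta,f)$ is $C$-admissible with $C=6.05\times10^{-6}$. The statement is false for every $C>1/2$.
\end{theorem}

The lower bound on $f$ does not appear in the original statement, but it is used in the proof and cannot simply be dropped. Indeed, for $\Theta=\R^n$ and $f=\ip{v}{\cdot}$ the estimator is $X-v$, with risk $n+\|v\|^2$. For the LSE, \citet{KPR23} later found a proof through a fixed point theorem and reported the constant $10^{-2}$.

Our aim is a stronger form of Theorem \ref{old} in which the constant is exact. We let the competitor observe
\[
 Y\sim N(\theta,I_n/t)
\]
in place of $X$. For an integer $t$, this amounts to giving it $t$ independent observations while \eqref{est} receives one. When $\Theta=\R^n$ and $f\equiv0$, the competitor $\dr(Y)=Y$ is better by the factor $t$ at every point. In general one might expect a larger gain, since the competitor can both use the extra data and exploit the inefficiency of \eqref{est}. Our main result says that for $t\ge70$ there is no larger gain.

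\begin{theorem}\label{main}
Let $t\ge70$ and $c<1$. For all $n$, $\Theta$ and $f\in\F(\Theta)$, and for every estimator $\dr$ based on $Y\sim N(\theta,I_n/t)$, there is a $\theta\in\Theta$ such that
\begin{equation}\label{maineq}
 c\,\E_\theta\|\widehat\theta(X;\Theta,f)-\theta\|^2\le t\,\E_\theta\|\dr(Y)-\theta\|^2 .
\end{equation}
\end{theorem}

The range $c<1$ cannot be enlarged. For $\Theta=\R^n$, $n\ge3$ and $f\equiv0$, the James--Stein estimator violates \eqref{maineq} with $c=1$ at every $\theta$.

For competitors that use the same data as \eqref{est}, the theorem has the following consequence.

\begin{corollary}\label{bv}
Let $c<1$. For all $n$, $\Theta$ and $f\in\F(\Theta)$, and for every estimator $\dr(X)$ with finite risk on $\Theta$, there is a $\theta\in\Theta$ such that
\begin{equation}\label{bveq}
 c\,R(\theta)\le \E_\theta\|\dr(X)-\E_\theta\dr(X)\|^2+70\,\|\E_\theta\dr(X)-\theta\|^2 .
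\end{equation}
\end{corollary}

Theorem \ref{old} gives such an inequality with the coefficient $1.65\times10^5$ in front of both the variance and the squared bias, and \citet{KPR23} give $100$ for both. In \eqref{bveq} the coefficient of the variance is the smallest possible, as $\dr(X)=X$ on $\R^n$ shows. In particular, an estimator whose risk is at most $(1-\delta)R(\theta)$ throughout $\Theta$ must have a squared bias exceeding $\delta R(\theta)/70$ at some point.

\subsection{Consequences for the normalized minimax risk}
\citet{CGZ17} restate their theorem in terms of a normalized minimax risk. Its analogue for the observation $Y\sim N(\theta,I_n/t)$ is
\[
 \Rnm(\Theta;f;t):=\inf_{\dr}\sup_{\theta\in\Theta}\frac{\E_\theta\|\dr(Y)-\theta\|^2}{R(\theta)},
 \qquad
 C^*(t):=\inf_{n\ge1}\ \inf_{\Theta}\ \inf_{f\in\F(\Theta)}\Rnm(\Theta;f;t).
\]
Their universal constant $C^*$ is $C^*(1)$. The next theorem records the value of $C^*(t)$ given by Theorem \ref{main}, together with elementary bounds that determine it within a factor of three for the remaining $t$.

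\begin{theorem}\label{const}
For every $t\ge70$,
\begin{equation}\label{exact}
 C^*(t)=\frac1t .
\end{equation}
For every $t>0$,
\begin{equation}\label{allt}
 \frac1{2(t+1)}\le C^*(t)\le\frac1{\max(2,t)} .
\end{equation}
\end{theorem}

We conjecture that the upper bound in \eqref{allt} is an equality for all $t>0$. This would include $C^*=1/2$ and settle the problem left open by \citet{CGZ17}. We do not prove the conjecture for $t<70$; the threshold $70$ comes from our construction and we do not expect it to be optimal.

\subsection{Proof sketch}
For a prior $w$ on $\Theta$, let
\[
 \Rba(w;t):=\inf_{\dr}\int\E_\theta\|\dr(Y)-\theta\|^2\,w(d\theta).
\]
As in the earlier proofs, we look for priors under which $\int R\,dw$ can be compared with the Bayes risk. The difficulty is that no constant may be lost in the directions in which \eqref{est} behaves like the identity map. These directions vary with $\theta$ and with the noise, so they cannot be separated from the others in advance. The proof has three ingredients.
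\begin{enumerate}
\item The bias of a Bayes estimator is a gradient, say $-\nabla U$. The Cram\'er--Rao inequality therefore bounds $t\Rba(w;t)$ from below by $\int(t\|\nabla U\|^2+\|I-\nabla^2U\|^2)\,dw$.
\item We take $w$ to be the occupation measure of a random path in $\Theta$. The drift of the path is the bias of \eqref{est}, and its noise is the centered error of \eqref{est}, both averaged over earlier parts of the same path. The increments of $U$ along the path telescope. Gaussian integration by parts then expresses a weighted trace of $\nabla^2U$ through the drift alone, and the weight is a Stein kernel $\tau$ of the error.
\item An inequality for $\tau$ shows that the resulting lower bound exceeds the variance of \eqref{est} by an explicit surplus. The same telescoping, applied to a potential for the bias, shows that this surplus covers the squared bias and all error terms.
\end{enumerate}

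The use of the Cram\'er--Rao inequality to prove admissibility goes back to \citet{HL51}. The gradient form of Bayes estimators and the link between admissibility and diffusions are central to \citet{Bro71}, and \citet{Eat92} developed a link with Markov chains. Those two papers concern the recurrence of a process attached to a given prior, whereas our process is used to build the prior. The formula for $\tau$ is the standard one \citep{Cha09,NP09}.

Section \ref{facts} states the facts about \eqref{est} and about Bayes estimators that we need. Theorem \ref{main} is proved in Section \ref{pmain}, and Theorem \ref{const} and Corollary \ref{bv} in Section \ref{pconst}. The lemmas of Section \ref{facts} are proved in Section \ref{plem}.

\section{Bias and Variance of $\widehat\theta(X;\Theta,f)$}\label{facts}
Below, $Z$ is a standard Gaussian vector in $\R^n$. For matrices, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Frobenius inner product and norm, and $\preceq$ is the positive semidefinite order. The Jacobian of a map $G$ is $\nabla G=(\partial_jG_i)_{ij}$.

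Call a map $\R^n\to\R^n$ \emph{proximal} if it is the gradient of a convex function and is $1$-Lipschitz. Its Jacobian then exists almost everywhere, is symmetric, and lies between $0$ and $I$. Translates and averages of proximal maps are proximal.

Write $T(x):=\widehat\theta(x;\Theta,f)$, and let $e(x)$ be the minimum value in \eqref{est} when $X=x$. By \citet{Mor65}, $e$ is convex and differentiable, $\nabla e(x)=x-T(x)$, and both $T$ and $\nabla e$ are proximal. For $\theta\in\R^n$ put
\[
 \Delta(\theta,z):=T(\theta+z)-\theta,\qquad b(\theta):=\E\Delta(\theta,Z),\qquad H(\theta):=\E\,e(\theta+Z).
\]
Thus $b$ is the bias of \eqref{est} and $R(\theta)=\E\|\Delta(\theta,Z)\|^2$.

The first lemma concerns the fluctuations of a proximal map. It is the source of the surplus mentioned above.

\begin{lemma}\label{stein}
Let $P$ be proximal, and set
\[
 \xi:=P(Z)-\E P(Z),\quad \Sigma:=\E\,\xi\xi^T,\quad S:=\E\nabla P(Z),\quad \eta:=\tr\big(\Sigma(I-S)\big).
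\]
Define the bounded matrix-valued function
\[
 \tau(z):=\Big(\int_0^1\E\nabla P\big(rz+\sqrt{1-r^2}\,Z\big)\,dr\Big)\nabla P(z).
\]
\begin{enumerate}
\item We have $\E\tau(Z)=\Sigma$. If $G:\R^n\to\R^n$ is $C^1$ and $G$, $\nabla G$ have polynomial growth, then
\begin{equation}\label{ibp}
 \E\ip{\xi}{G(\xi)}=\E\ip{\tau(Z)}{\nabla G(\xi)} .
\end{equation}
\item We have
\begin{equation}\label{taub}
 \E\|\tau(Z)\|^2\le\tr\Sigma-\frac\eta2
 \qquad\text{and}\qquad
 \E\|\tau(Z)-S\|^2\le\frac{3\eta}2 .
\end{equation}
\end{enumerate}
\end{lemma}

The law of $\xi$ satisfies a Poincar\'e inequality with constant one, so the existence of a Stein kernel with $\E\|\tau\|^2\le\tr\Sigma$ follows from \citet{CFP19}. What we need is the additional term $-\eta/2$, which uses that $P$ is proximal.

The second lemma concerns the dependence of the error on $\theta$.

\begin{lemma}\label{bias}
\begin{enumerate}
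\item The function $H$ is smooth and convex, with $\nabla H=-b$ and $\nabla^2H(\theta)=I-\E\nabla T(\theta+Z)$.
\item For all $\theta,\theta'\in\R^n$,
\begin{equation}\label{breg}
 \frac12\E\|\Delta(\theta',Z)-\Delta(\theta,Z)\|^2\le H(\theta')-H(\theta)+\ip{b(\theta)}{\theta'-\theta}\le\frac12\|\theta'-\theta\|^2 .
\end{equation}
\item We have $\inf_{\theta\in\Theta}R(\theta)>0$.
\end{enumerate}
\end{lemma}

The third lemma is our lower bound for Bayes risks.

\begin{lemma}\label{bayes}
Let $t>0$ and let $w$ be a prior with $L:=\int\|\theta\|^2w(d\theta)<\infty$. There is a smooth function $U$ on $\R^n$, whose gradient and Hessian grow at most linearly, such that
\begin{equation}\label{Ub}
 0\le U(\theta)\le\|\theta\|^2+L+\frac n{2t}
\end{equation}
and
\begin{equation}\label{cr}
 t\,\Rba(w;t)\ge\int\Big(t\|\nabla U\|^2+\|I-\nabla^2U\|^2\Big)\,dw .
\end{equation}
\end{lemma}

The last lemma lets us add a small ridge penalty, which will keep our random path from escaping to infinity. For $0<\epsilon\le1$ let $f_\epsilon:=f+\frac\epsilon2\|\cdot\|^2$, and let $a_\epsilon$ be its minimizer over $\Theta$. Let $T_\epsilon$ and $R_\epsilon$ be the estimator and the risk associated with $f_\epsilon$. Let $\K_\epsilon$ be the class of $\Theta$-valued random vectors $\vartheta$ with $\E\|\vartheta-a_\epsilon\|^2\le n/\epsilon$. By Jensen's inequality, $\K_\epsilon$ is closed under averages with deterministic weights and under conditional expectations.

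\begin{lemma}\label{ridge}
\begin{enumerate}
\item If $\vartheta\in\K_\epsilon$ is independent of $Z$, then $T_\epsilon(\vartheta+Z)\in\K_\epsilon$.
\item Let $C,t>0$. Suppose that for each $\epsilon\in(0,1]$ there is a prior $w$ on $\Theta$ with
\[
 \int\|\theta-a_\epsilon\|^2w(d\theta)\le\frac n\epsilon
 \qquad\text{and}\qquad
 C\int R_\epsilon\,dw\le\Rba(w;t)+\epsilon .
\]
Then $\Rnm(\Theta;f;t)\ge C$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{pmain}
Fix $t\ge70$ and $\epsilon\in(0,1]$. In this section $T,\Delta,b,H,R$ refer to the penalty $f_\epsilon$, and we abbreviate $a=a_\epsilon$ and $\K=\K_\epsilon$. We shall construct priors $w_K$, $K\ge1$, that are mixtures of laws of members of $\K$ and satisfy
\begin{equation}\label{goal}
 \int R\,dw_K\le t\,\Rba(w_K;t)+O(1/K).
\end{equation}
Here and below, the constant in $O(1/K)$ may depend on everything except $K$. By Lemma \ref{ridge}(2), this gives $\Rnm(\Theta;f;t)\ge1/t$, which is the assertion of the theorem.

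\medskip\noindent\textbf{Step 1: The path.}
Let $Z,Z_1,Z_2,\dots$ be independent standard Gaussian vectors, and let $\E_Z$ denote integration over $Z$ only. The path consists of pieces $\theta_k(s)$, $0\le s\le1$, indexed by $k\ge-1$. The $k$th piece will depend only on $Z_1,\dots,Z_k$. With it we associate
\[
 \bar\theta_k:=\int_0^1\theta_k(s)\,ds,\qquad
 P_k(z):=\int_0^1T(\theta_k(s)+z)\,ds,\qquad
 m_k:=\E_ZP_k(Z),
\]
and the average bias
\[
 b_k:=m_k-\bar\theta_k=\int_0^1b(\theta_k(s))\,ds .
\]
The map $P_k$ is proximal. We write $\Sigma_k,S_k,\eta_k,\tau_k$ for the objects attached to it by Lemma \ref{stein}; they too are functions of $Z_1,\dots,Z_k$.

Set
\[
 h:=\frac3{20},\qquad u:=\frac18,\qquad\lambda:=\frac{2h}{u^2}=19.2 .
\]
Start from $\theta_{-1}\equiv\theta_0\equiv a$ and $x_1:=a+\frac{11}{80}b(a)$. For $k\ge1$ define
\begin{equation}\label{path}
 \xi_k:=P_{k-2}(Z_k)-m_{k-2},\qquad
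 \theta_k(s):=x_k+hs\,b_{k-1}+u\sqrt s\,\xi_k,\qquad
 x_{k+1}:=\theta_k(1).
\end{equation}
Given $Z_1,\dots,Z_{k-1}$, the vectors $x_k$ and $b_{k-1}$ are fixed and $\xi_k$ has mean zero.

The delays in \eqref{path} keep the path inside $\Theta$: the drift of one piece puts weight on $m_{k-2}$, and the next piece moves that weight to $P_{k-2}(Z_k)$. To be precise, we claim for every $k\ge1$ that $\theta_j(s)\in\K$ for all $j<k$ and all $s$, and that
\begin{equation}\label{inv}
 x_k=\tfrac16\,\bar\theta_{k-1}+\tfrac{11}{80}\,m_{k-2}+\tfrac{167}{240}\,c_k\qquad\text{for some }c_k\in\K .
\end{equation}
This holds for $k=1$ with $c_1=a$. Assume it for $k$. By Lemma \ref{ridge}(1), the vectors $\bar\theta_{k-1}$, $m_{k-1}$, $m_{k-2}$ and $P_{k-2}(Z_k)$ belong to $\K$. We have
\[
 \theta_k(s)=\big(\tfrac16-hs\big)\bar\theta_{k-1}+hs\,m_{k-1}+\big(\tfrac{11}{80}-u\sqrt s\big)m_{k-2}+u\sqrt s\,P_{k-2}(Z_k)+\tfrac{167}{240}c_k .
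\]
This is a convex combination, so $\theta_k(s)\in\K$. Next, $\bar\theta_k=x_k+\frac h2b_{k-1}+\frac{2u}3\xi_k$, and hence $x_{k+1}-\frac16\bar\theta_k=\frac56x_k+\frac{11}{80}b_{k-1}+\frac19\xi_k$. Substituting \eqref{inv} gives
\[
 x_{k+1}-\tfrac16\bar\theta_k-\tfrac{11}{80}m_{k-1}
 =\tfrac1{720}\bar\theta_{k-1}+\tfrac1{288}m_{k-2}+\tfrac19P_{k-2}(Z_k)+\tfrac{167}{288}c_k .
\]
The coefficients on the right are positive and add up to $167/240$. This proves the claim.

\medskip\noindent\textbf{Step 2: The prior and a balance identity.}
For random variables $W_k(s)$ write
\[
 \Av[W_k(s)]:=\frac1K\sum_{k=1}^K\int_0^1\E W_k(s)\,ds .
\]
Define the prior $w_K$ by $\int\varphi\,dw_K:=\Av[\varphi(\theta_k(s))]$, and let $U$ be the function given by Lemma \ref{bayes} for this prior.

We use $\simeq$, $\lesssim$ and $\gtrsim$ for relations that hold up to an \emph{additive} error $O(1/K)$. By Step 1, the second moments of $\theta_k(s)$ are bounded uniformly in $k$ and $s$. The functions $\Delta$ and $b$ grow at most linearly, $H$ grows at most quadratically, and $\Sigma_k,S_k,\tau_k$ are uniformly bounded. Therefore a shift of the index $k$ by one or two changes each of the averages of these quantities considered below by $O(1/K)$.

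Let $\Phi$ be either $U$ or $H$, and put $\Gamma_k:=\tau_{k-2}(Z_k)$. Differentiating along \eqref{path}, we get
\[
 \E\Phi(x_{k+1})-\E\Phi(x_k)=\int_0^1\E\ip{\nabla\Phi(\theta_k(s))}{h\,b_{k-1}+\frac u{2\sqrt s}\,\xi_k}ds .
\]
Conditionally on $Z_1,\dots,Z_{k-1}$, the point $\theta_k(s)$ is an affine function of $\xi_k$ with slope $u\sqrt s$. So \eqref{ibp} gives
\[
 \E\ip{\nabla\Phi(\theta_k(s))}{\xi_k}=u\sqrt s\;\E\ip{\Gamma_k}{\nabla^2\Phi(\theta_k(s))},
\]
and the two factors $\sqrt s$ cancel. We now sum over $k\le K$. The left side telescopes to a quantity that is bounded uniformly in $K$; for $\Phi=U$, which depends on $K$, this follows from \eqref{Ub}. Dividing by $Ku^2/2$, we obtain
\begin{equation}\label{bal}
 \Av\ip{\Gamma_k}{\nabla^2\Phi(\theta_k(s))}\simeq-\lambda\Av\ip{\nabla\Phi(\theta_k(s))}{b_{k-1}},\qquad\Phi\in\{U,H\}.
\end{equation}

\medskip\noindent\textbf{Step 3: The two risks.}
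Let $\Delta_k(z):=P_k(z)-\bar\theta_k=\int_0^1\Delta(\theta_k(s),z)\,ds$, and define
\begin{gather*}
 V:=\Av[\tr\Sigma_k],\qquad B:=\Av\|b_k\|^2,\qquad\bar\eta:=\Av[\eta_k],\\
 N:=\Av\big[\E_Z\|\Delta(\theta_k(s),Z)-\Delta_k(Z)\|^2\big].
\end{gather*}
Since $\E_Z\|\Delta_k(Z)\|^2=\tr\Sigma_k+\|b_k\|^2$, we have
\begin{equation}\label{risk}
 \int R\,dw_K=V+B+N .
\end{equation}

For the Bayes risk we insert in \eqref{cr} the inequality
\[
 \|I-\nabla^2U\|^2\ge2\tr\Gamma_k-\|\Gamma_k\|^2-2\ip{\Gamma_k}{\nabla^2U},
\]
with $\nabla^2U$ evaluated at $\theta_k(s)$. By Lemma \ref{stein}, $\Av[2\tr\Gamma_k-\|\Gamma_k\|^2]\gtrsim V+\bar\eta/2$. Using \eqref{bal} with $\Phi=U$ and completing the square, we find
\begin{align}
 t\,\Rba(w_K;t)&\gtrsim V+\frac{\bar\eta}2+\Av\Big[t\|\nabla U(\theta_k(s))\|^2+2\lambda\ip{\nabla U(\theta_k(s))}{b_{k-1}}\Big]\nonumber\\
 &\gtrsim V+\frac{\bar\eta}2-\frac{\lambda^2}tB.\label{low}
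\end{align}
The variance $V$ has coefficient one in both \eqref{risk} and \eqref{low}. Since $1+\lambda^2/t\le1+368.64/70<6.3$, the bound \eqref{goal} will follow from
\begin{equation}\label{surplus}
 \frac{\bar\eta}2\gtrsim6.3\,B+N .
\end{equation}
The remaining two steps prove this.

\medskip\noindent\textbf{Step 4: The error changes slowly along the path.}
For $j=1,2$ put
\[
 D_j:=\Av\big[\E_Z\|\Delta_{k+j}(Z)-\Delta_k(Z)\|^2\big].
\]
We have $b_k=\E_Z\Delta_k(Z)$ and $S_k=\E_Z[\Delta_k(Z)Z^T]$, so Bessel's inequality gives
\begin{equation}\label{bessel}
 \Av\|b_{k+j}-b_k\|^2+\Av\|S_{k+j}-S_k\|^2\le D_j .
\end{equation}

Apply the first inequality in \eqref{breg} to $\theta=\theta_k(s)$ and $\theta'=\theta_{k+j}(s')$, integrate over $s'\in[0,1]$, and take $\Av$. Up to $O(1/K)$, the terms involving $H$ cancel and the left side is $\frac12(D_j+2N)$. Thus
\begin{equation}\label{spread0}
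 D_j+2N\lesssim2\Av\ip{b(\theta_k(s))}{\bar\theta_{k+j}-\theta_k(s)} .
\end{equation}
By \eqref{path},
\begin{align*}
 \bar\theta_{k+j}-\theta_k(s)={}&h\Big((1-s)b_{k-1}+\sum_{i=1}^{j-1}b_{k+i-1}+\frac12b_{k+j-1}\Big)\\
 &+u\Big((1-\sqrt s)\,\xi_k+\sum_{i=1}^{j-1}\xi_{k+i}+\frac23\xi_{k+j}\Big).
\end{align*}

The noise terms make a nonpositive contribution to \eqref{spread0}. Indeed, for $i\ge1$ we have $\E\ip{b(\theta_k(s))}{\xi_{k+i}}=0$, because $\xi_{k+i}$ is conditionally centered. Also, $-b=\nabla H$ is monotone, so
\[
 \E\ip{b(\theta_k(s))}{\xi_k}\le\E\ip{b(x_k+hs\,b_{k-1})}{\xi_k}=0 .
\]

In the drift terms write $1-s=\frac12+(\frac12-s)$. The coefficients that do not depend on $s$ add up to $hj$. Integration over $s$ replaces $b(\theta_k(s))$ by $b_k$ in the corresponding terms, and $\Av\ip{b_k}{b_{k+i}}\lesssim B$ for $|i|\le1$. These terms therefore contribute at most $2hjB+O(1/K)$ to the right side of \eqref{spread0}. Since $\int_0^1(\frac12-s)\,ds=0$, the remaining contribution is
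\begin{align*}
 2h\Av\Big[\big(\tfrac12-s\big)\ip{b(\theta_k(s))-b_k}{b_{k-1}}\Big]
 &\le\Av\|b(\theta_k(s))-b_k\|^2+\frac{h^2}{12}\Av\|b_{k-1}\|^2\\
 &\lesssim N+\frac{h^2}{12}B,
\end{align*}
where the last step uses Jensen's inequality. Hence $D_j+N\lesssim(2hj+h^2/12)B$. In particular,
\begin{equation}\label{spread}
 D_1+N\lesssim0.302\,B\qquad\text{and}\qquad D_2\lesssim0.602\,B .
\end{equation}

\medskip\noindent\textbf{Step 5: The surplus covers the bias.}
We bound $\zeta:=\Av\ip{\Gamma_k}{I-S_k}$ from both sides. By Lemma \ref{bias}(1), the integrals of $\nabla H(\theta_k(s))$ and $\nabla^2H(\theta_k(s))$ over $s$ are $-b_k$ and $I-S_k$. So \eqref{bal} with $\Phi=H$ says that
\[
 \zeta\simeq\lambda\Av\ip{b_k}{b_{k-1}}\simeq\lambda\Big(B-\frac12\Av\|b_k-b_{k-1}\|^2\Big).
\]
By \eqref{bessel} and \eqref{spread},
\begin{equation}\label{zlow}
 \zeta\gtrsim19.2\Big(0.849\,B+\frac N2\Big)\ge16.3\,B+9.6\,N .
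\end{equation}

For the upper bound, let $Q_k:=S_{k-2}-S_k$ and use the identity
\[
 \ip{\Gamma_k}{I-S_k}=\ip{\Gamma_k}{I-S_{k-2}}+\ip{\Gamma_k-S_{k-2}}{Q_k}+\frac12\|Q_k\|^2+\frac12\big(\|S_{k-2}\|^2-\|S_k\|^2\big).
\]
The first term on the right has expectation $\E\eta_{k-2}$ by Lemma \ref{stein}(1). The second is at most $\frac4{45}\|\Gamma_k-S_{k-2}\|^2+\frac{45}{16}\|Q_k\|^2$. The last one telescopes. By \eqref{taub}, \eqref{bessel} and \eqref{spread}, it follows that
\begin{equation}\label{zup}
 \zeta\lesssim\bar\eta+\frac4{45}\cdot\frac32\,\bar\eta+\frac{53}{16}D_2\lesssim\frac{17}{15}\,\bar\eta+2B .
\end{equation}
Comparing \eqref{zlow} with \eqref{zup}, we get
\[
 \frac{\bar\eta}2\gtrsim\frac{15}{34}\big(14.3\,B+9.6\,N\big)\ge6.3\,B+N .
\]
This is \eqref{surplus}, and the proof is complete.\qed

\section{Proofs of Theorem \ref{const} and Corollary \ref{bv}}\label{pconst}

\begin{proof}[Proof of Theorem \ref{const}]
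Taking $\Theta=\R^n$, $f\equiv0$ and $\dr(Y)=Y$ gives $C^*(t)\le1/t$. Together with Theorem \ref{main}, this proves \eqref{exact}.

The bound $C^*(t)\le1/2$ comes from the example in \citet[Section 4]{CGZ17}, whose competitor does not use the data. Let $\Theta=[-r,r]$ and $f\equiv0$. The LSE equals each endpoint with probability at least $p_r:=\mathbb P\{N(0,1)>2r\}$. Hence $R(\theta)\ge2p_r(\theta^2+r^2)\ge4p_r\theta^2$. The estimator $\dr\equiv0$ has risk $\theta^2$, and $4p_r\to2$ as $r\downarrow0$.

It remains to prove the lower bound in \eqref{allt}. We work with $f_\epsilon$ as in Section \ref{pmain}, but use a simpler prior. Let $\vartheta_0:=a$ and $\vartheta_k:=T(\vartheta_{k-1}+Z_k)$, so that $\vartheta_k\in\K$. Let $w_K$ be the average of the laws of $\vartheta_1,\dots,\vartheta_K$, and let $v:=R-\|b\|^2$ be the variance of \eqref{est}. The second inequality in \eqref{breg} gives
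\[
 \E H(\vartheta_{k+1})-\E H(\vartheta_k)\le\E\Big[\frac12R(\vartheta_k)-\|b(\vartheta_k)\|^2\Big]=\E\Big[v(\vartheta_k)-\frac12R(\vartheta_k)\Big].
\]
Summing over $k$, we get $\int R\,dw_K\lesssim2\int v\,dw_K$.

Let $U$ be given by Lemma \ref{bayes} for $w_K$, and write $\vartheta_{k+1}$ as the sum of $\nabla U(\vartheta_{k+1})$ and $\vartheta_{k+1}-\nabla U(\vartheta_{k+1})$. Given $\vartheta_k$, the vector $\vartheta_{k+1}$ is a $1$-Lipschitz function of $Z_{k+1}$ with total variance $v(\vartheta_k)$. By the Gaussian Poincar\'e inequality, the conditional variance of the second summand is at most the conditional mean of $\|I-\nabla^2U(\vartheta_{k+1})\|^2$. Since $\|x+y\|^2\le(1+1/t)(t\|x\|^2+\|y\|^2)$, we obtain
\[
 \E v(\vartheta_k)\le\Big(1+\frac1t\Big)\E\Big[t\|\nabla U(\vartheta_{k+1})\|^2+\|I-\nabla^2U(\vartheta_{k+1})\|^2\Big].
\]
Averaging over $0\le k<K$ and using \eqref{cr} gives $\int v\,dw_K\lesssim(t+1)\Rba(w_K;t)$. Lemma \ref{ridge}(2) now applies with $C=1/(2t+2)$.
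\end{proof}

\begin{proof}[Proof of Corollary \ref{bv}]
Let $t=70$ and define $\dr_t(y):=\E\,\dr\big(y+\sqrt{1-1/t}\,Z\big)$, which exists for almost every $y$. Fix $\theta\in\Theta$. The Hermite expansion of $z\mapsto\dr_t(\theta+z/\sqrt t)$ is obtained from that of $z\mapsto\dr(\theta+z)$ by multiplying the terms of degree $k$ by $t^{-k/2}$. So $\dr_t(Y)$ has the same mean as $\dr(X)$ and at most $1/t$ times its variance. Hence $t\,\E_\theta\|\dr_t(Y)-\theta\|^2$ is at most the right side of \eqref{bveq}. Now apply Theorem \ref{main} to $\dr_t$.
\end{proof}

\section{Proofs of Lemmas \ref{stein}--\ref{ridge}}\label{plem}

\begin{proof}[Proof of Lemma \ref{stein}]
Let $A:=\nabla P(Z)$, and let $A=\sum_{k\ge0}A_k$ be its Hermite expansion grouped by degree. The matrices $A_k$ are symmetric and $A_0=S$. By Mehler's formula, $\tau(Z)=\tilde AA$, where
\[
 \tilde A:=\sum_{k\ge0}\frac{A_k}{k+1},\qquad0\preceq\tilde A\preceq I .
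\]

\textbf{1.} Let $J:\R^n\to\R^n$ be locally Lipschitz, with $J(Z)$ and $\nabla J(Z)$ square integrable. The Gaussian covariance identity states that
\[
 \E\,\xi J(Z)^T=\E\,\tilde A\,\nabla J(Z)^T .
\]
It follows from the relation $\E\ip{\nabla p(Z)}{\nabla q(Z)}=(k+1)\E\,p(Z)q(Z)$ for Hermite components $p,q$ of degree $k+1$. Taking $J=P$ gives $\Sigma=\E\tilde AA$. Taking $J=G(P-\E P(Z))$, whose Jacobian at $Z$ is $\nabla G(\xi)A$, and computing the trace gives \eqref{ibp}.

\textbf{2.} By orthogonality, $\Sigma=\sum_k\E A_k^2/(k+1)$. Also $\sum_k\E A_k^2=\E A^2\preceq S$. Therefore
\begin{equation}\label{sig}
 S^2\preceq\Sigma\preceq\frac12(S+S^2),
\end{equation}
and
\begin{equation}\label{atil}
 \E\|\tilde A\|^2=\sum_{k\ge0}\frac{\E\|A_k\|^2}{(k+1)^2}\le\frac12\big(\tr\Sigma+\tr S^2\big).
\end{equation}
As $I-A\succeq0$, we have $\E\tr\big[(I-A)(\tilde A-S/2)^2\big]\ge0$. Expand this using $\E A=\E\tilde A=S$ and $\E\tilde AA=\E A\tilde A=\Sigma$. The result is
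\[
 \E\tr(A\tilde A^2)\le\E\|\tilde A\|^2-\tr S^2+\tr(\Sigma S)+\frac14\tr(S^2-S^3).
\]
Now $\|\tau(Z)\|^2=\tr(A^2\tilde A^2)\le\tr(A\tilde A^2)$. With \eqref{atil} and then \eqref{sig}, we get
\[
 \E\|\tau(Z)\|^2\le\frac12\tr\Sigma+\tr(\Sigma S)-\frac14\tr(S^2+S^3)\le\frac12\tr\Sigma+\frac12\tr(\Sigma S)=\tr\Sigma-\frac\eta2 .
\]
Finally, $\tr(\Sigma S)=\tr\Sigma-\eta$ and $\tr S^2\le\tr\Sigma$, so
\[
 \E\|\tau(Z)-S\|^2=\E\|\tau(Z)\|^2-2\tr(\Sigma S)+\tr S^2\le\frac{3\eta}2 .\qedhere
\]
\end{proof}

In the remaining proofs, $F$ denotes $f$ extended by $+\infty$ outside $\Theta$. Then $\alpha=T(x)$ if and only if $x-\alpha\in\partial F(\alpha)$, and the subdifferential $\partial F$ is monotone.

\begin{proof}[Proof of Lemma \ref{bias}]
\textbf{1.} The function $H$ is the Gaussian convolution of the convex function $e$, and $\nabla e(x)=x-T(x)$ is Lipschitz. The formulas follow by differentiating under the expectation.

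\textbf{2.} A convex function with $1$-Lipschitz gradient satisfies
\[
 \frac12\|\nabla e(x')-\nabla e(x)\|^2\le e(x')-e(x)-\ip{\nabla e(x)}{x'-x}\le\frac12\|x'-x\|^2 ;
\]
see \citet[Theorem 2.1.5]{Nes04}. Put $x=\theta+Z$ and $x'=\theta'+Z$, note that $\nabla e(\theta+Z)=Z-\Delta(\theta,Z)$, and take expectations.

\textbf{3.} Suppose that $R(\theta_j)\to0$. The maps $\Delta(\theta_j,\cdot)$ are $1$-Lipschitz and tend to zero in Gaussian $L^2$, so they tend to zero pointwise.

The map $T$ is not constant, since $T\equiv\alpha$ would give $\partial F(\alpha)=\R^n$ and hence $\Theta=\{\alpha\}$. So we can choose a value $\alpha=T(x)$ and a subsequence along which $\|\theta_j-\alpha\|$ stays away from zero and $(\theta_j-\alpha)/\|\theta_j-\alpha\|$ converges to a unit vector $v$. For every $z$, monotonicity of $\partial F$ at the points $T(\theta_j+z)$ and $\alpha$ gives
\[
 \ip{z-\Delta(\theta_j,z)-x+\alpha}{\ \theta_j+\Delta(\theta_j,z)-\alpha}\ge0 .
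\]
Divide by $\|\theta_j-\alpha\|$ and let $j\to\infty$. Then $\ip{z-x+\alpha}{v}\ge0$ for every $z\in\R^n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bayes}]
Let
\[
 \ell(y):=-\frac1t\log\int e^{-t\|y-\theta\|^2/2}\,w(d\theta).
\]
By Jensen's inequality, $0\le\ell(y)\le\frac12\int\|y-\theta\|^2w(d\theta)$. The Bayes estimator is the posterior mean $M(y)=y-\nabla\ell(y)$. It is the gradient of $\frac12\|y\|^2-\ell(y)$, which is convex, being a multiple of a log-Laplace transform, and has at most quadratic growth. So $M$ grows at most linearly.

Put $U(\theta):=\E\,\ell(\theta+Z/\sqrt t)$. This function is smooth and satisfies \eqref{Ub}. Moreover,
\[
 \E M(\theta+Z/\sqrt t)=\theta-\nabla U(\theta),\qquad
 \sqrt t\;\E\big[M(\theta+Z/\sqrt t)Z^T\big]=I-\nabla^2U(\theta).
\]
These formulas show that $\nabla U$ and $\nabla^2U$ grow at most linearly. By Bessel's inequality, which here is the Cram\'er--Rao inequality, they also give
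\[
 \E_\theta\|M(Y)-\theta\|^2\ge\|\nabla U(\theta)\|^2+\frac1t\|I-\nabla^2U(\theta)\|^2 .
\]
Integrating against $w$ proves \eqref{cr}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ridge}]
We have $\alpha=T_\epsilon(x)$ if and only if $x-(1+\epsilon)\alpha\in\partial F(\alpha)$. This has three consequences. First, $T_\epsilon$ is $(1+\epsilon)^{-1}$-Lipschitz, by monotonicity of $\partial F$. Second, $T_\epsilon(a_\epsilon)=a_\epsilon$. Third, $T_\epsilon(x)=T(x-\epsilon T_\epsilon(x))$, so that
\begin{equation}\label{close}
 \|T(x)-T_\epsilon(x)\|\le\epsilon\|T_\epsilon(x)\| .
\end{equation}

\textbf{1.} The vector $T_\epsilon(\vartheta+Z)$ lies in $\Theta$, and
\[
 \E\|T_\epsilon(\vartheta+Z)-a_\epsilon\|^2\le\frac{n/\epsilon+n}{(1+\epsilon)^2}\le\frac n\epsilon .
\]

\textbf{2.} If the conclusion fails, there are $c\in(0,1)$ and an estimator $\dr$ with $\E_\theta\|\dr(Y)-\theta\|^2\le cC\,R(\theta)$ for all $\theta\in\Theta$. Let $w$ be the prior provided for $\epsilon$, and let $\rho^2:=\int R\,dw$. This is finite because $R$ has at most quadratic growth. The hypothesis gives $\int R_\epsilon\,dw\le c\rho^2+\epsilon/C$. By Minkowski's inequality, \eqref{close} and part 1,
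\[
 \rho\le\Big(c\rho^2+\frac\epsilon C\Big)^{1/2}+\epsilon\Big(\|a_\epsilon\|+\sqrt{n/\epsilon}\Big).
\]
For a fixed $\alpha_0\in\Theta$, the definition of $a_\epsilon$ gives $\epsilon\|a_\epsilon\|^2\le2(f(\alpha_0)-\inf f)+\|\alpha_0\|^2$. Hence $(1-\sqrt c)\rho=O(\sqrt\epsilon)$ as $\epsilon\downarrow0$. This contradicts $\rho^2\ge\inf_\Theta R>0$, which holds by Lemma \ref{bias}(3).
\end{proof}

\end{document}
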